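# Cluster structures on semi-invariant rings descend along all exceptional projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei proved that an upper cluster structure on a ring of quiver semi-invariants descends along the projection through an exceptional representation, provided the weight of that representation is extremal and is the weight of a variable of the seed. We remove both hypotheses. The same method gives a necessary and sufficient geometric condition for his second operation, deleting and freezing vertices. Using it, we construct upper cluster structures for all flagged loop-free quivers, and for Kronecker quivers with any coprime dimension vector.

## 1. Introduction

We work over $\mathbb C$. For a quiver $Q$ and a dimension vector $\beta$, the ring $\mathrm{SI}_\beta(Q)=\mathbb C[\mathrm{Rep}_\beta(Q)]^{\mathrm{SL}_\beta}$ is graded by the characters of $\mathrm{GL}_\beta$. Call $(Q,\beta)$ a **cluster pair** if this ring is the upper cluster algebra $\mathcal U(\Sigma)$ of a skew-symmetric seed $\Sigma$ of full rank whose variables and exchange relations are homogeneous. Frozen variables are never inverted.

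Let $Q$ be acyclic and let $E$ be an exceptional representation. Write $E\perp\beta$ if $\mathrm{Hom}(E,M)=\mathrm{Ext}(E,M)=0$ for general $M\in\mathrm{Rep}_\beta(Q)$. By Schofield [Sch], the representations with this property form the nonvanishing locus of a semi-invariant $s_E$. The category $E^\perp$ is the category of representations of an acyclic quiver $Q_E$, and $\beta$ corresponds to a dimension vector $\beta_E$. The pair $(Q_E,\beta_E)$ is the **projection** of $(Q,\beta)$ through $E$.

### Previous results

The main theorem of Fei [F2] says that the projection of a cluster pair is a cluster pair if the weight of $s_E$ is extremal in the weight cone and is the weight of a variable of the seed. His second theorem removes a vertex from $Q$. It assumes a seed whose weights at that vertex vanish on the mutable variables and have one sign on the frozen ones. Thus both theorems need an adapted seed to be given in advance.

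More recently, Fei [F4] studied projections of quivers with potentials through arbitrary rigid presentations. His description of them by mutation and deletion assumes reachability.

Known cluster pairs include:

- Grassmannians (Scott [Sc]);
- complete triple flags (Fei [F1]);
- complete $m$-tuple flags (Fei–Weyman [FW]);
- flagged Kronecker quivers with equal dimensions at the two central vertices (Fei [F3]).

Related structures exist on Levi and tensor product branching algebras (Francone [Fr]), on covariants of symmetric matrices (Fan–Fei [FF]), and on Kac–Moody Richardson varieties (Bao–Ye [BY]). I know of no earlier result covering all exceptional projections, all flagged quivers, or all coprime Kronecker moduli.

### New results

**Theorem A.** *Let $Q$ be acyclic and let $(Q,\beta)$ be a cluster pair. Then $(Q_E,\beta_E)$ is a cluster pair for every exceptional $E\perp\beta$.*

*More precisely, $\mathrm{SI}_\beta(Q)=\mathcal U(\Sigma')$ for a homogeneous full-rank seed $\Sigma'$ in which $s_E$ is a monomial, and whose frozen variables are the original ones up to scalars. Deleting the variables dividing $s_E$ gives the ice quiver of a seed for $\mathrm{SI}_{\beta_E}(Q_E)$.*

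For the second operation, let $\Phi$ be the product of the frozen variables of a seed $\Sigma$. Let $\Gamma$ be the group of rescalings of the variables that keep all exchange binomials homogeneous. For a set $Z$ of variables, let $\Sigma_Z$ be obtained by deleting the other variables and freezing their neighbours.

A subalgebra is *factorially closed* if it contains all factors of its nonzero elements. The sum of the weight spaces on a face of the weight cone is an example. This covers the subalgebras in Fei's vertex removal theorem.

**Theorem B.** *Let $A=\mathcal U(\Sigma)$ be finitely generated and factorial, with $\Sigma$ of full rank. Suppose that $\Gamma$ is connected and has finite-dimensional weight spaces on $A$. For a factorially closed subalgebra $A'\subset A$, the following are equivalent.*

1. *Some open subset of $\operatorname{Spec}A[\Phi^{-1}]$ is a product $S\times Y$, where $S$ is a torus and $\mathbb C(Y)=\operatorname{Frac}A'$.*
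2. *There are a full-rank seed $\Sigma'$, with the same frozen variables up to scalars, and a set $Z$ of its variables, such that $A=\mathcal U(\Sigma')$ and $A'=\mathcal U(\Sigma'_Z)$.*

*In that case $\Sigma'_Z$ has full rank, and $\Sigma'$ can be chosen $\Gamma$-homogeneous.*

Our third theorem assumes no cluster structure. Take $\beta(v)\ge1$ for all $v$. Place at each vertex $v$ a row of $\beta(v)-1$ slots, each holding a token. For an arrow whose head and tail have dimensions $h$ and $t$, define a **move** as follows.

> Write the head's row, one new token, and the tail's row, in this order, as a line of $h+t-1$ tokens. Give the first $t-1$ tokens to the tail, discard the next one, and give the last $h-1$ to the head.

An ordering of the arrows defines a round of moves. Call the ordering **nilpotent** if repeating this round eventually discards every original token.

**Theorem C.** *Let $Q$ be a finite quiver without loops. Oriented cycles are allowed.*

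1. *For every $\beta$, the algebra $\mathbb C[\mathrm{Rep}_\beta(Q)]^U$ is an upper cluster algebra of full rank, homogeneous for the diagonal torus. Here $U\subset\mathrm{SL}_\beta$ is the upper unitriangular subgroup. Equivalently, attaching to every vertex $v$ a flag arm of dimensions $1\to2\to\dots\to\beta(v)$, ending at $v$, produces a cluster pair.*
2. *If $\beta$ is a Schur root and the arrows have a nilpotent ordering, then $(Q,\beta)$ itself is a cluster pair.*

**Corollary D.** *The following are cluster pairs. In the acyclic case, so are all their iterated exceptional projections.*

1. *The $m$-arrow Kronecker quiver with any coprime dimension vector, for every $m$.*
2. *Any loop-free $(Q,\beta)$, with $\beta$ an indivisible Schur root, such that the pairs of vertices joined by at least $N^2$ parallel arrows form a connected graph on all vertices. Here $N=\sum_v(\beta(v)-1)$.*

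We build $\Sigma'$ by degenerating the given cluster torus along a Hamiltonian flow. This is a geometric analogue of Bongartz completion; compare [F4]. We do not claim that $\Sigma'$ is mutation equivalent to $\Sigma$, and we do not address the basis theorems of [F2]. The proof uses the two-form of Gekhtman–Shapiro–Vainshtein [GSV] and the geometric view of exchange relations of Gross–Hacking–Keel [GHK].

## 2. Forms and vector fields

A seed $\Sigma$ consists of algebraically independent $x_1,\dots,x_n$ and a skew-symmetric integer matrix $b$. The letter $u$ denotes a mutable index and $f$ a frozen one. Put $y_u=\prod_jx_j^{b_{uj}}$. Full rank means that the $y_u$ are multiplicatively independent. The group $\Gamma\subset(\mathbb C^*)^n$ is their common kernel, and $\Gamma^\circ$ is its identity component.

For a full-rank seed, the upper bound theorem describes $\mathcal U(\Sigma)$ ([BFZ, Cor. 1.9]; see [FW, §1] for non-inverted frozen variables). It consists of the Laurent polynomials in $x$ such that:

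- **(U1)** for each $f$, no negative power of $x_f$ occurs;
- **(U2)** for each $u$ and $r>0$, the coefficient of $x_u^{-r}$ is divisible by $(1+y_u)^r$.

In §§2–3, $A=\mathcal U(\Sigma)$ is finitely generated and factorial, $\Sigma$ has full rank, and $F=\operatorname{Frac}A$. We identify primes of $A$ with their divisors, and write $\nu_p$ for the valuation of a prime $p$. A valuation is *monomial* in given coordinates if its value on each Laurent polynomial is the minimum of its values on the terms.

By (U1) and (U2), a Laurent monomial in $A$ has nonnegative exponents. Hence the units of $A$ are constants and the $x_i$ are pairwise non-associate primes. The same holds in adjacent seeds. Consequently the generic point of every non-frozen prime divisor lies in the torus of $\Sigma$ or of an adjacent seed.

Put
$$\Omega=d\log x_1\wedge\dots\wedge d\log x_n,\qquad \omega=\sum_{i<j}b_{ij}\,d\log x_i\wedge d\log x_j .$$
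In an adjacent seed these forms have the same shape, up to the sign of $\Omega$ and entries of $b$ between frozen indices [GSV]. This gives the first fact we need.

**(F1)** Along a non-frozen prime, $\omega$ is regular and $\Omega$ is regular and nonvanishing. Along a frozen prime, the valuation is monomial in $x$ and $\Omega$ has a pole.

For a derivation $\xi$ of $F$, put $\xi_i=\xi(x_i)/x_i$. Then
$$\iota_\xi\omega=\sum_{i,j}\xi_ib_{ij}\,d\log x_j.$$
Call $\iota_\xi\omega$ and the frozen components $\xi_f$ the *data* of $\xi$. Full rank, applied in $\Sigma$ and in the adjacent seeds, gives the second fact.

**(F2)** Each $\xi_i$ is a linear combination of the $\xi_f$ and the coefficients of $\iota_\xi\omega$, with constants depending only on $b$. In particular, $\xi$ is determined by its data, and it is regular along a non-frozen prime whenever its data are.

We also use that a wedge product of forms $d\log g$ has at most a logarithmic pole along every divisor of every normal model of $F$.

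**Lemma 1.** *Let $q_1,\dots,q_n$ generate $F$. If $\bigwedge_i d\log q_i$ has a pole along a prime divisor of a normal model of $F$, then the valuation $\nu$ of that divisor is monomial in $q$.*

*Proof.* After a monomial change of coordinates, $\nu(q_i)=0$ for $i>1$. The residue is $\nu(q_1)\,d\log q_2\wedge\dots\wedge d\log q_n$, and it is nonzero. So $\nu(q_1)\ne0$, and $q_2,\dots,q_n$ are algebraically independent on the divisor. Terms of least value therefore cannot cancel. ∎

**Lemma 2 (initial forms).** *No nonempty open subset of $\operatorname{Spec}A[\Phi^{-1}]$ has the form $\mathbb A^1\times Y$.*

*Suppose that an open subset has the form $S\times Y$, with $S$ a torus and $Y$ smooth and affine. Then $\omega$ is $S$-invariant, and there are $S$-weight components $\bar x_i$ of the $x_i$ with the following properties.*

1. *$\bar x_f=x_f$, and the formulas for $\Omega$ and $\omega$ remain true with $\bar x$ in place of $x$. In particular, the $\bar x_i$ are algebraically independent.*
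2. *Every $S$-eigenvector in $A$ is a Laurent polynomial in $\bar x$.*
3. *$\bar x_i$ is a $\Gamma^\circ$-eigenvector of the same weight as $x_i$.*

*Proof.* A nonzero regular top form on $\mathbb A^1\times Y$, with $Y$ smooth, has a pole of order at least two at infinity. By (F1), applying this to $\Omega$ proves the first statement.

For the rest we may assume $S\neq1$. Given a primitive cocharacter $\lambda$ of $S$, write $S\times Y=\mathbb C^*\times Y'$, where $\lambda$ scales the coordinate $t$ of the first factor. By (F1), each of $\Omega,\omega$ is a finite sum
$$\sum_k t^k(\alpha_k+d\log t\wedge\alpha_k')$$
with forms $\alpha_k,\alpha'_k$ on $Y'$. The poles at $t=0$ and $t=\infty$ are logarithmic, so only $k=0$ occurs. Thus both forms are invariant under every $\lambda$, hence under $S$. Moreover $\Omega=d\log t\wedge\alpha_0'$ has a pole at $t=0$. By Lemma 1, the order in $t$ is monomial in $x$.

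Choose $\lambda$ to separate the finitely many $S$-weights occurring in the $x_i$. Let $\bar x_i$ be the term of $x_i$ of lowest order in $t$. It is an $S$-weight component. Frozen variables are units on $S\times Y$, hence eigenvectors, so $\bar x_f=x_f$. Since $d\log x_i-d\log\bar x_i$ has positive order in $t$, comparing terms of order zero gives (1).

Expand an $S$-eigenvector of $A$ as a Laurent polynomial in $x$. It equals its own lowest-order term in $t$. By monomiality, this term is obtained by keeping the monomials of least order and replacing $x$ by $\bar x$. This proves (2).

For $\eta\in\operatorname{Lie}\Gamma$, the $\eta_f$ are constant and $\iota_\eta\omega$ is a constant combination of the $d\log x_f$. By (1), these data have the same coefficients with respect to $\bar x$. The linear formulas in (F2) then give $\eta(\bar x_i)/\bar x_i=\eta(x_i)/x_i$, which is (3). ∎

Lemma 2 applies whenever a torus acts on a localization $A[(c\Phi)^{-1}]$. Indeed, after dividing the torus by the kernel of the action, there is an invariant open subset of the form $S\times Y$.

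**Lemma 3 (Hamiltonian fields).** *Let $c\in A$ be a $\Gamma^\circ$-eigenvector. There is a derivation $\xi$ of $F$ whose components $\xi_f$ are constant and which satisfies*
$$\iota_\xi\omega\in d\log c+\sum_f\mathbb C\,d\log x_f. \tag{H}$$
*It preserves $A[c^{-1}]$, and $\xi(c)/c$ is constant. It commutes with every automorphism of $F$ that preserves $\omega$ and rescales $c$ and each $x_f$.*

*Proof.* The exponents of the monomials of $c$ differ by rational combinations of the mutable rows of $b$. Hence
$$d\log c=\sum_j a_j\,d\log x_j+\sum_u\phi_u\,d\log y_u,$$
where the $a_j$ are constants and each $c\phi_u$ is a linear combination of the monomials of $c$. By full rank, there are constants $\eta_i$ with $\sum_i\eta_ib_{iu}=a_u$ for all mutable $u$. Setting $\xi_u=\eta_u+\phi_u$ and $\xi_f=\eta_f$ gives (H).

By (F2), $\xi$ is regular along non-frozen primes not dividing $c$. It is regular along frozen primes, because their valuations are monomial and so are nonnegative on the $\phi_u$. Thus $\xi$ preserves $A[c^{-1}]$. Contracting (H) with $\xi$ shows that $\xi(c)/c$ is constant. The last assertion holds because the data determine $\xi$. ∎

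We call $\xi$ a *Hamiltonian field* of $c$.

## 3. Constructing an adapted seed

**Proposition 4.** *Let $c\in A$ be a $\Gamma^\circ$-eigenvector whose Hamiltonian field $\xi$ is locally finite on $R=A[(c\Phi)^{-1}]$. Let a torus $S$ act on $R$. Assume that either*

- *(i) $\Gamma$ is connected, or*
- *(ii) $S$ is trivial and $c$ is a $\Gamma$-eigenvector.*

*Then $A=\mathcal U(\Sigma')$ for a $\Gamma$-homogeneous full-rank seed $\Sigma'$ whose variables $p_j$ are $S$-eigenvectors. Up to scalars, $\Sigma'$ has the same frozen variables as $\Sigma$, and $c$ is a monomial in the $p_j$. For a Laurent polynomial in the $p_j$, the condition (U1) or (U2) at an index $j$ is equivalent to $\nu_{p_j}\ge0$.*

*Proof.* **Step 1: $\xi$ comes from a torus.** The nilpotent part of a locally finite derivation is a locally nilpotent derivation. If it were nonzero, a local slice would give an open subset $\mathbb A^1\times Y$ of $\operatorname{Spec}R$, contrary to Lemma 2. So $\xi$ is diagonalizable.

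Its eigenvalues generate a finitely generated free abelian group, which grades $R$. Thus $\xi$ lies in the Lie algebra of a torus acting on $R$. This torus commutes with $S$ by Lemma 3, because $S$ preserves $\omega$ and rescales the units of $R$. Enlarge $S$ so that $\xi\in\operatorname{Lie}S$. In case (ii), the enlarged torus commutes with $\Gamma$, again by Lemma 3.

Take $\bar x_i\in R$ from Lemma 2. In both cases $\bar x_i$ has the same $\Gamma$-weight as $x_i$. In case (i) this is Lemma 2(3). In case (ii) it holds because $\Gamma$ commutes with $S$.

**Step 2: a new open torus.** The $\bar x_i$ are eigenvectors of $\xi$, so $\iota_\xi\omega$ is a constant combination of the $d\log\bar x_i$. By (H), so is $d\log c$. By Lemma 2(2), $c$ is a Laurent polynomial in $\bar x$. It must therefore be a monomial.

Any $S$-eigenvector of $R$ becomes an eigenvector in $A$ after multiplication by a power of $c\Phi$. Hence $R\subset\mathbb C[\bar x^{\pm1}]$. Since $\bar x_i\in R$, we get
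$$\mathbb C[\bar x^{\pm1}]=A[d^{-1}]$$
for some multiple $d\in A$ of $c\Phi$.

Modulo constants, the units of this ring are freely generated by the $\bar x_i$. They are also freely generated by the prime factors of $d$. So $d$ has exactly $n$ distinct prime factors $p_1,\dots,p_n$. Number them so that $p_f=x_f$. Up to scalars,
$$\bar x_i=\prod_jp_j^{a_{ij}},\qquad a\in\mathrm{GL}_n(\mathbb Z).$$
The $p_j$ are eigenvectors of $S$ and $\Gamma$, and $c$ is a monomial in them.

Put $b'=a^{T}ba$, a skew-symmetric integer matrix. Then
$$\Omega=\pm\bigwedge_j d\log p_j,\qquad\omega=\sum_{i<j}b'_{ij}\,d\log p_i\wedge d\log p_j.$$
Let $\bar y_i=\prod_j\bar x_j^{b_{ij}}$ and $y'_u=\prod_jp_j^{b'_{uj}}$. Since $a_{fu}=0$, we have up to a scalar
$$y'_u=\prod_{i\text{ mutable}}\bar y_i^{\,a_{iu}}.$$
The mutable block of $a$ is invertible over $\mathbb Z$. Hence the $y'_u$, like the $\bar y_u$, form a basis of the lattice of $\Gamma$-invariant Laurent monomials. In particular, $\Sigma'=(p,b')$ has full rank and is $\Gamma$-homogeneous.

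**Step 3: exchange binomials.** Fix a mutable index $u$. Write $p=p_u$ and $y=y_u'$, and let $D$ be the divisor of $p$. The residue of $\omega$ along $D$ is $d\log y|_D$. It vanishes by (F1), so $y|_D$ is a nonzero constant $\kappa_u$.

The monomial $y$ is primitive. Indeed, suppose that $y=m^r$ for a Laurent monomial $m$. Then $m$ is a nonzero constant on the irreducible, $\Gamma$-stable divisor $D$, so $m$ is $\Gamma$-invariant. Since $y$ belongs to a basis of the invariant monomials, $r=\pm1$.

By full rank we can rescale the $p_j$ so that all $\kappa_u=-1$.

**Step 4: valuations.** Complete $y$ to a basis $y,m_3,\dots,m_n$ of the Laurent monomials in the $p_j$ with $j\ne u$. The function $q=(1+y)/p$ is regular along $D$, and
$$\Omega=\pm y^{-1}\,dp\wedge dq\wedge d\log m_3\wedge\dots\wedge d\log m_n.$$
Since $\Omega$ does not vanish along $D$, the functions $q,m_3,\dots,m_n$ are algebraically independent on $D$.

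Write a nonzero Laurent polynomial as
$$g=\sum_kp^k(1+y)^{e_k}g_k(y,m)=\sum_kp^{k+e_k}q^{e_k}g_k(y,m),\qquad g_k(-1,m)\ne0.$$
Terms with equal $k+e_k$ have distinct $e_k$, so their leading coefficients along $D$ cannot cancel. Therefore $\nu_p(g)=\min_k(k+e_k)$. The inequality $\nu_p(g)\ge0$ is thus exactly (U2) at $u$ for $\Sigma'$.

Along a frozen prime $\Omega$ has a pole. By Lemma 1, $\nu_{p_f}$ is monomial in the $p_j$, so $\nu_{p_f}(g)\ge0$ is exactly (U1) at $f$.

Finally, $A$ consists of the $g\in A[d^{-1}]$ with $\nu_{p_j}(g)\ge0$ for all $j$. Hence $A=\mathcal U(\Sigma')$. ∎

## 4. Proof of Theorem A

Put $A=\mathrm{SI}_\beta(Q)=\mathcal U(\Sigma)$, $A_E=\mathrm{SI}_{\beta_E}(Q_E)$ and $s=s_E$. The ring $A$ is finitely generated, and it is factorial by [PV, Thm. 3.17].

**The localization at $s$.** We recall Schofield's description [Sch]. The exact fully faithful functor $\operatorname{rep}Q_E\to\operatorname{rep}Q$ is given by tensoring with a bimodule. It yields an embedding $j:\mathrm{GL}_{\beta_E}\to\mathrm{GL}_\beta$ and a morphism
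$$\mathrm{GL}_\beta\times^{\mathrm{GL}_{\beta_E}}\mathrm{Rep}_{\beta_E}(Q_E)\longrightarrow\{s\ne0\}\subset\mathrm{Rep}_\beta(Q).$$
This morphism is bijective, because the functor is an equivalence onto $E^\perp$. The target is smooth, so it is an isomorphism. Restriction of functions therefore gives multiplicative isomorphisms
$$A[s^{-1}]_\sigma\;\cong\;(A_E)_{j^*\sigma} \tag{P}$$
for all characters $\sigma$ of $\mathrm{GL}_\beta$.

Here $(j^*\sigma)(i)=\sigma\cdot\epsilon_i$, where the $\epsilon_i$ are the dimension vectors of the simple objects of $E^\perp$. Together with $\underline{\dim}\,E$, these form a basis of $\mathbb Z^{Q_0}$. So $j^*$ is surjective.

**The adapted seed.** Since $Q_E$ is acyclic, (P) shows that all weight spaces of $A[s^{-1}]$ are finite-dimensional and that the space of weight zero is $\mathbb C$. In particular, $s$ spans its weight space. The torus defining the grading acts through $\Gamma$, so $\Gamma$ preserves the weight spaces and $s$ is a $\Gamma$-eigenvector.

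By Lemma 3, a Hamiltonian field of $s$ preserves $A[s^{-1}]$ and each of its weight spaces. It is therefore locally finite there. The frozen variables are eigenvectors of this field, so it is also locally finite on $A[(s\Phi)^{-1}]$. Proposition 4(ii) gives the required seed $\Sigma'=(p,b')$.

**Deletion.** Let $D$ be the set of indices $i$ with $p_i\mid s$. Modulo constants, the $p_i$ with $i\in D$ freely generate the units of $A[s^{-1}]$. The units of $A_E$ are constants, so (P) shows that the weights of these $p_i$ form a basis of $\ker j^*$.

Choose a complement $\Lambda$ to $\ker j^*$ in the character lattice. Then
$$A_E\cong\bigoplus_{\sigma\in\Lambda}A[s^{-1}]_\sigma.$$
For $k\notin D$, multiply $p_k$ by the unique Laurent monomial in the $p_i$, $i\in D$, that moves its weight into $\Lambda$. Call the result $\tilde p_k$. The part of $\mathbb C[p^{\pm1}]$ with weights in $\Lambda$ is $\mathbb C[\tilde p^{\pm1}]$. Since $y'_u$ has weight zero,
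$$y_u'=\prod_{k\notin D}\tilde p_k^{\,b'_{uk}}.$$
So the seed $(\tilde p,(b'_{kl})_{k,l\notin D})$ is homogeneous and has full rank.

By Proposition 4, $A[s^{-1}]$ is cut out of $\mathbb C[p^{\pm1}]$ by (U1) and (U2) at the indices outside $D$. On $\mathbb C[\tilde p^{\pm1}]$, these are exactly the conditions defining the upper cluster algebra of the new seed. That algebra is therefore $A_E$. ∎

## 5. Proof of Theorem B

If (2) holds, the torus of $\Sigma'$ is an open subset as in (1).

Assume (1), and shrink $Y$ so that it is smooth and affine. Regard a cocharacter $\zeta$ of $S$ as a derivation. By Lemma 2, the $\zeta_f$ are constant and $\iota_\zeta\omega=d\log\mu_\zeta$ for a Laurent monomial $\mu_\zeta$ in $\bar x$. This monomial is a $\Gamma$-eigenvector. So the data of $\zeta$ are $\Gamma$-invariant, and $S$ commutes with $\Gamma$ by (F2).

Let $c$ be the product of the finitely many non-frozen primes occurring in the $\mu_\zeta$. It is a $\Gamma$-eigenvector because $\Gamma$ is connected. The forms $d\log\mu_\zeta$ are regular on $S\times Y$, so $c$ is a unit there, hence an $S$-eigenvector. By (F2), each $\zeta$ preserves
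$$R=A[(c\Phi)^{-1}]\subset\mathbb C[S\times Y].$$
Thus $S$ acts on $R$.

Let $\xi$ be a Hamiltonian field of $c$. We show that it is locally finite on $R$. Given a prime $p\mid c$, choose $\zeta$ with $a=\nu_p(\mu_\zeta)\ne0$. By (F2), $\xi-\zeta/a$ is regular along $p$. If $g\in A$ is an $S$-eigenvector, then $\zeta(g)\in\mathbb Cg$, so $\xi(g)$ is regular along $p$. With Lemma 3, this gives $\xi(g)\in A$.

Since $\xi$ commutes with $S$ and $\Gamma$, it preserves the finite-dimensional space of elements of $A$ having given weights for both groups. The ring $R$ is spanned by such elements divided by powers of $c\Phi$, and $c\Phi$ is an eigenvector of $\xi$. So $\xi$ is locally finite.

Proposition 4(i) now gives a seed $\Sigma'=(p,b')$ of $S$-eigenvectors. The field $\operatorname{Frac}A'=F^S$ is then generated by Laurent monomials in the $p_j$. Let $Z$ be the set of $p_j$ lying in $A'$. Since $A'$ is factorially closed, every prime occurring in an element of $\operatorname{Frac}A'$ lies in $A'$. Hence
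$$\operatorname{Frac}A'=\mathbb C(Z),\qquad A'=A\cap\mathbb C(Z).$$

It remains to examine (U2) for a Laurent polynomial in $Z$.

- If $p_u\notin Z$, the condition at $u$ is empty.
- If $p_u$ and all its neighbours lie in $Z$, it is (U2) for $\Sigma'_Z$.
- If $p_u\in Z$ has a neighbour outside $Z$, no nonzero multiple of $1+y'_u$ is independent of that neighbour. The condition then says that no negative power of $p_u$ occurs.

The monomials $y'_u$ of $\Sigma'_Z$ are among those of $\Sigma'$. So $\Sigma'_Z$ has full rank and $A'=\mathcal U(\Sigma'_Z)$. ∎

## 6. Proof of Theorem C

Put $L=\mathrm{SL}_\beta$, with diagonal torus $T_L$, unitriangular subgroups $U$ and $U^-$, and $B_L=T_LU$. We realize $\mathrm{Rep}_\beta(Q)$ as a unipotent subgroup of a Kac–Moody group and then verify condition (1) of Theorem B.

The Weyl group elements below are the elementary ones of Brink–Howlett [BH]. The nilpotency condition, and its use to invert triangular maps, are borrowed from the theory of Belavin–Drinfeld triples. For Kac–Moody groups we refer to [Ku].

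### 6.1. A cluster structure on the representation space

Identify the slots with the set $K$ of original tokens, and hence with the Dynkin diagram of $L$. Play one round of $m$ moves, one for each arrow. Let $I$ be the set of all tokens that occur. Extend the diagram on $K$ to $I$ by joining each new token to its neighbours in the line in which it is created.

By induction on the moves, the tokens in play span the Dynkin diagram of $L$, arranged according to their slots. The line of a move spans a diagram of type $A_{h+t-1}$ that is not joined to the other tokens in play.

Let $G\supset L$ be the simply connected Kac–Moody group of $I$. Denote its standard subgroups by $T$, $N^\pm$ and $B=TN^+$. For the $r$-th move, define $\pi_r$ in the Weyl group $S_{h+t}$ of its line by
$$\pi_r^{-1}:(1,\dots,h+t)\longmapsto(t+1,\dots,t+h,1,\dots,t).$$
This element has two properties.

- For every slot, $\pi_r^{-1}$ sends the simple root of the token in that slot before the move to the simple root of the token there afterwards.
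- The group $V_r=N^+\cap\dot\pi_rN^-\dot\pi_r^{-1}$ is the upper right $h\times t$ block of $\mathrm{SL}_{h+t}$. Its only simple root is that of the new token.

Put $w_r=\pi_1\cdots\pi_r$ and $w=w_m$. The new token of the $r$-th move does not occur in $w_{r-1}$, so lengths add in this product. Therefore, as a variety,
$$V:=N^+\cap\dot wN^-\dot w^{-1}=\prod_{r=1}^m\dot w_{r-1}V_r\dot w_{r-1}^{-1}.$$
By the two properties, $L$ normalizes the $r$-th factor and acts on it as on the space $\mathrm{Hom}(\mathbb C^t,\mathbb C^h)$ of the $r$-th arrow. Thus $V\cong\mathrm{Rep}_\beta(Q)$ as an $L$-variety, with $L$ acting on $V$ by conjugation.

The simple roots of $K$ and the lowest roots of the $m$ factors form a basis of the root lattice. So the root-lattice grading of $\mathbb C[V]$ refines its grading by the diagonal torus of $\mathrm{GL}_\beta$.

Let $\theta(k)$ be the token in slot $k$ after the round, and put $J=\theta(K)$. Then $w^{-1}\alpha_k=\alpha_{\theta(k)}$. The ordering is nilpotent exactly when the partial map $\theta$ has no cycle. For $l\in L$ put $\theta(l)=\dot w^{-1}l\dot w$. For $n\in V$ put $g(n)=n\dot w$. Then
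$$g(l\cdot n)=l\,g(n)\,\theta(l)^{-1}.$$

We use the following theorem of Geiss–Leclerc–Schröer [GLS1], applied to each component of $I$. Let $\Delta_i$ be the principal minor of the $i$-th fundamental representation.

> For a reduced word $(i_1,\dots,i_\ell)$ of $w$, the ring $\mathbb C[V]$ is a cluster algebra, homogeneous for the root lattice, with initial variables $\Delta_{i_k}(n\dot s_{i_1}\cdots\dot s_{i_k})$. An index $k$ is mutable when its letter occurs again. If $k^+$ is the next occurrence, then $b_{k,k^+}=\pm1$ and $b_{kj}=0$ for $j>k^+$.

Being factorial, this cluster algebra equals its upper cluster algebra ([GLS2] and [FP, Prop. 3.6]). The columns $k^+$ give a maximal minor equal to $\pm1$ in the mutable rows of $b$. So the seed has full rank and $\Gamma$ is connected. The weight spaces of $\Gamma$ are finite-dimensional, because those of the root-lattice grading are.

The frozen variables are the nonconstant functions $\Delta_i(g(n))$. Hence
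$$V^\circ:=\{\Phi\ne0\}=\{n\in V: g(n)\in N^-TN^+\}.$$

For $H=U$ or $H=L$, the group $H$ is connected and has no nontrivial characters. So $\mathbb C[V]^H$ is factorially closed, with fraction field $\mathbb C(V)^H$. By Theorem B, it suffices to find
$$\text{an open subset }S\times Y\subset V^\circ\text{ with }S\text{ a torus and }\mathbb C(Y)=\mathbb C(V)^H. \tag{$*$}$$

Write $N^-=R^-_K\rtimes U^-$ and $N^+=\theta(U)\ltimes R_J$. Here $R_K^-$ and $R_J$ are the unipotent radicals of the corresponding parabolic subgroups, normalized by $L$ and $\theta(L)$ respectively.

We also use Lusztig's parametrization (see [FZ]). Every Schubert cell $C_v=U\dot vB_L/B_L$ contains an open torus $C_v^\times$ lying in the big cell $U^-B_L/B_L$.

### 6.2. Invariants of $U$

Take any ordering of the arrows. For $n$ in the open set $U\cdot V^\circ$, we have $g(n)\in R_K^-\,l\,B$ for a unique coset $\rho(n)=lB_L\in L/B_L$. The map $\rho$ is a $U$-equivariant morphism. Moreover, $n\in V^\circ$ whenever $\rho(n)$ is in the big cell.

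The preimage of some Schubert cell $C_v$ is dense, and therefore open. A subgroup of $U$ acts simply transitively on $C_v$. So this preimage is $C_v\times X$, where $X=\rho^{-1}(\dot vB_L)$.

The stabilizer $U'$ of $\dot vB_L$ in $U$ is unipotent and acts on $X$. By Rosenlicht's theorem (see [Br]), $X$ has a dense open subset $\mathbb A^e\times Y$ in which the $U'$-orbits are the fibres over $Y$. Then $C_v^\times\times(\mathbb C^*)^e\times Y$ satisfies $(*)$ for $H=U$.

This proves the first form of Theorem C(1). For the second, Cauchy's formula identifies the invariants of a flag arm, under the special linear groups at its new vertices, with the coordinate ring of the base affine space of $\mathrm{SL}_{\beta(v)}$. The transfer principle [Gr] then identifies the semi-invariant ring of the flagged quiver with $\mathbb C[V]^U$, matching weight spaces.

### 6.3. Invariants of $L$

Now let $\beta$ be a Schur root and let the ordering be nilpotent. A general point of $V$ has finite stabilizer in $L$. Put
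$$X=\{n\in V^\circ: g(n)\in R_K^-\,T\,R_J\}.$$

**Claim 1. A general $L$-orbit in $V$ meets $X$.**

Let $\mathcal Z=U^-\times T\times\theta(U)$. Define $\Psi:N^-TN^+\to\mathcal Z$ by sending $R_K^-\,ytx\,R_J$ to $(y,t,x)$.

Consider the rational map
$$U^-\times T\times U\dashrightarrow\mathcal Z,\qquad (y,t,x)\mapsto\Psi\big(yxt\,\theta(yx)^{-1}\big).$$
Its differential at the identity has three blocks:

- $1-\mathrm{pr}\circ\theta$ on $\mathfrak u^-$;
- the identity on $\mathfrak t$;
- $\mathrm{pr}-\theta$ from $\mathfrak u$ to $\theta(\mathfrak u)$.

Here $\mathrm{pr}$ is the projection along the relevant radical. The Lie algebra endomorphisms $\mathrm{pr}\circ\theta$ and $\theta^{-1}\circ\mathrm{pr}$ move each simple generator one step along a chain of $\theta$, or kill it. They are nilpotent because $\theta$ has no cycle. So the differential is invertible. Hence the set $\mathcal O$ of all values $\Psi(lt\theta(l)^{-1})$, for $l\in L$ and $t\in T$, has dense interior in $\mathcal Z$.

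Let $T_0$ be the identity component of the centralizer of $L$ in $T$. It acts on the middle factor of $\mathcal Z$ and preserves $\mathcal O$, hence also the interior of $\mathcal O$. We show below that the map
$$T_0\times V^\circ\to\mathcal Z,\qquad(t_0,n)\mapsto\Psi(t_0g(n))$$
is dominant. It follows that $\Psi(g(n))=\Psi(lt\theta(l)^{-1})$ for general $n$ and suitable $l,t$. This says $l^{-1}\cdot n\in X$, which is the claim.

To prove dominance, take $n\in V^\circ$ with finite stabilizer and put $g=g(n)$. Identify tangent vectors at $g$ with $\mathfrak g$ by right translation. The surjection $d\Psi$ kills $\mathfrak r_K^-+\mathrm{Ad}_g\mathfrak r_J$. So it suffices to prove
$$\mathfrak r_K^-+\mathfrak t_0+\mathfrak v+\mathrm{Ad}_g\mathfrak r_J=\mathfrak g. \tag{T}$$

Let $\mathfrak r_K$ and $\mathfrak v^-$ be the opposites of $\mathfrak r_K^-$ and $\mathfrak v=\operatorname{Lie}V$. Since $w$ carries the roots of $J$ onto those of $K$, comparing roots gives $\mathfrak v+\mathrm{Ad}_{\dot w}\mathfrak r_J=\mathfrak r_K+\mathfrak v^-$. Applying $\mathrm{Ad}_n$ gives
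$$\mathfrak v+\mathrm{Ad}_g\mathfrak r_J=\mathfrak r_K+\mathrm{Ad}_n\mathfrak v^-.$$

Now $\mathfrak g=\mathfrak l\oplus(\mathfrak r_K^-+\mathfrak t_0+\mathfrak r_K)$. This sum is orthogonal for the invariant form, which is nondegenerate on $\mathfrak l$. If (T) failed, some nonzero $a\in\mathfrak l$ would therefore be orthogonal to $\mathrm{Ad}_n\mathfrak v^-$.

Then $\mathrm{Ad}_{n^{-1}}a-a$ is orthogonal to $\mathfrak v^-$. It lies in $\mathfrak v$, because $L$ normalizes $V$. The pairing between $\mathfrak v$ and $\mathfrak v^-$ is perfect, so $\mathrm{Ad}_{n^{-1}}a=a$. This contradicts the finiteness of the stabilizer, and Claim 1 follows.

**Claim 2. If $n$ and $l^{-1}\cdot n$ both lie in $X$, then $l\in T_L$.**

The hypothesis gives
$$t\,\theta(l)=r^-\,l\,t'\,r^+,\qquad t,t'\in T,\quad r^-\in R_K^-,\quad r^+\in R_J.$$
Let $v_i$ be a highest weight vector of the $i$-th fundamental representation. Suppose that $\theta(l)$ fixes the line $\mathbb Cv_i$. Then $lv_i$ is proportional to $(r^-)^{-1}v_i$. Compare the components whose depth below $v_i$ involves only the simple roots of $K$. This shows that $l$ fixes $\mathbb Cv_i$.

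For $i\notin J$, the element $\theta(l)$ always fixes $\mathbb Cv_i$. For $i=\theta(k)$, it does so exactly when $l$ fixes $\mathbb Cv_k$. Induction along the chains of $\theta$ shows that $l$ fixes $\mathbb Cv_k$ for all $k\in K$. Thus $l\in B_L$.

Dually, if $l$ fixes the line of the highest weight covector $v_i^*$, then so does $\theta(l)$. The premise holds for all $i\notin K$. Induction backwards along the chains gives $l\in T_LU^-$. Hence $l\in T_L$, proving Claim 2.

**The open torus.** By the two claims, $L\times^{T_L}X\to V$ is injective and dominant. In the component of $X$ that dominates, choose a smooth $T_L$-stable open subset $S_1\times Y$, where $S_1$ is a quotient torus of $T_L$. By Zariski's main theorem,
$$U^-\times U\times(S_1\times Y)\to V,\qquad(y,x,n)\mapsto yx\cdot n$$
is an open embedding. Moreover $\mathbb C(Y)=\mathbb C(V)^L$.

For $n\in S_1\times Y$, write $g(n)\in R_K^-\,t\,R_J$. Define an endomorphism $\varphi$ of $U$, depending regularly on $n$, by
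$$t^{-1}xt\in\theta(\varphi(x))R_J.$$
It sends the simple root subgroup of $k$ to that of $\theta^{-1}(k)$ if $k\in J$, and kills it otherwise. So $\varphi^e$ is trivial for $e=|K|+1$. Consequently $x\mapsto x'=\varphi(x)x^{-1}$ is an automorphism of the variety $U$. Its inverse is given by
$$x^{-1}=\varphi^{e-1}(x')\cdots\varphi(x')\,x'.$$
We may therefore use $(y,x',n)$ as coordinates. In them,
$$g(yx\cdot n)\in N^-\,t\,\theta(x'y^{-1})\,R_J.$$
So $yx\cdot n\in V^\circ$ whenever $x'y^{-1}B_L$ lies in the big cell.

Let $w_L$ be the longest element of the Weyl group of $L$. Impose the open conditions
$$y^{-1}B_L\in C_{w_L}^\times,\qquad x'y^{-1}B_L\in C_{w_L}^\times.$$
The group $U$ acts simply transitively on $C_{w_L}$. So the pairs $(y,x')$ satisfying these conditions form a copy of $C_{w_L}^\times\times C_{w_L}^\times$. Thus $C_{w_L}^\times\times C_{w_L}^\times\times S_1\times Y$ satisfies $(*)$ for $H=L$. This completes the proof of Theorem C. ∎

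## 7. Proof of Corollary D

For an arrow with head and tail dimensions $h$ and $t$, give the $i$-th head slot the position $i$ and the $i$-th tail slot the position $h+i$. A move adds $h$ to the position of a token, modulo $h+t$. The token is discarded exactly when the result is $0$.

(1) If $\gcd(h,t)=1$, repeated addition of $h$ reaches $0$ from every position. So every ordering of the arrows is nilpotent. If $\beta$ is a Schur root, Theorem C(2) applies.

Otherwise $\mathrm{SI}_\beta(Q)=\mathbb C$, the algebra of the empty seed. Indeed, a nonconstant homogeneous semi-invariant would give a semistable representation. By coprimality it would be stable, so $\beta$ would be a Schur root [Ki].

(2) Use only moves along the given connected graph. Let $P_v$ be the set of slots at $v$ from which no sequence of such moves discards a token. Put $\widetilde P_v=P_v+\beta(v)\mathbb Z$.

For an edge of the graph, the positions of these slots at its two ends form a subset of $\mathbb Z/(h+t)$ that is stable under adding $h$. It is therefore a union of residue classes modulo $\gcd(h,t)$. It follows that the sets $\widetilde P_v$ at the two ends agree.

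By connectedness, all the $\widetilde P_v$ agree. Their common value is periodic under every $\beta(v)$, hence under $1$. It does not contain $0$, so it is empty.

Thus any token can be discarded. A shortest sequence doing so has at most $N$ moves, since the token visits no slot twice. Discarding the $N$ original tokens one after another takes at most $N^2$ moves, and these can be made along distinct arrows. Listing the remaining arrows afterwards gives a nilpotent ordering, so Theorem C(2) applies.

The assertion about projections follows by iterating Theorem A. ∎
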